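\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{exactpair}[theorem]{Exact pair lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\emb}{\preccurlyeq}
\newcommand{\nemb}{\not\preccurlyeq}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Ind}{Ind}

\title{The first-order theory of embeddability of linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity of the first-order theory of the linear orders of size at most $\kappa$ under the embeddability relation, for every infinite cardinal $\kappa$. For the countable orders, the theory is computably isomorphic to true first-order arithmetic. For uncountable $\kappa$, it is computably isomorphic to the full second-order theory of a set of size $\kappa$. The class of all linear orders under embeddability interprets the entire set-theoretic universe. In particular, the embeddability relation alone can express the continuum hypothesis, and once left has been distinguished from right, it can define the inaccessible, the measurable and the supercompact cardinals.
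\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A linear order $x$ \emph{embeds} in a linear order $y$, written $x\emb y$, if it is isomorphic to a suborder of $y$. Otherwise we say that $y$ \emph{omits} $x$. Two orders are \emph{equimorphic}, written $x\equiv y$, if each embeds in the other, and by a \emph{type} we mean a linear order considered up to equimorphism. We shall study the following partial orders, in the first-order language whose only nonlogical symbol is $\emb$.
\begin{enumerate}
\item For an infinite cardinal $\kappa$, the order $\LL_\kappa$ consists of the types of size at most $\kappa$, including the empty type $0$.
\item The order $\LL_\infty$ is the proper class of all types.
\end{enumerate}

The language has no means of referring to the points of an order, to its intervals, or to a particular embedding. One can say that a type is comparable with every other type, which turns out to mean that it is finite. One can say that the common extensions of $\omega$ and its reverse $\omega^*$ have exactly two minimal members, these being $\omega+\omega^*$ and $\omega^*+\omega$. How complicated are the truths of this kind?

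\begin{maintheorem}\
\begin{enumerate}
\item The theory of $\LL_{\aleph_0}$ is computably isomorphic to true first-order arithmetic.
\item For every uncountable cardinal $\kappa$, the order $\LL_\kappa$ interprets $\langle H_{\kappa^+},\in\rangle$, and its theory is computably isomorphic to the full second-order theory of a set of size $\kappa$.
\item The order $\LL_\infty$ interprets $\langle V,\in\rangle$.
\end{enumerate}
\end{maintheorem}

The proof is carried out in ZFC. A single interpretation gives all the lower bounds, and its only parameter is the type $\omega$, which serves to distinguish left from right. We first recognize indecomposable orders by the ways in which they can be extended to include a long ordinal. We then show that antichains of such orders are uniformly definable from parameters, and use them to code arbitrary relations on ordinals. The upper bound in statement (1) needs a separate argument, since embeddability of countable orders is on its face a notion of second-order arithmetic.

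The embeddability order has been studied since Fra\"iss\'e \cite{Fraisse}. Laver \cite{Laver} proved that the countable orders are well-quasi-ordered, and Montalb\'an \cite{Montalban} gave complete invariants for the scattered types. The closest work on first-order theories is that of Kach and Montalb\'an \cite{KM}. They answered a question of Ketonen by showing that the theory of countable Boolean algebras under direct product is equivalent to second-order arithmetic, and they proved that the countable linear orders under \emph{concatenation} are bi-interpretable with second-order arithmetic. As far as we know, the corresponding problem for embeddability has remained open for every $\kappa$, and statement (1) shows that it has a different answer. Embeddability orders of finite objects are much better understood; see \cite{Kuske} for words, \cite{JM} for partial orders, \cite{Wires} for graphs, and the survey in \cite[section 3.4]{Selivanov}.

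\section{What embeddability can express}

Let us fix $\kappa$, either an infinite cardinal or $\infty$, and work in $\LL=\LL_\kappa$. None of the defining formulas will depend on $\kappa$.

We write $x^*$ for the reverse of $x$, and $\eta$ for the order of the rationals. The product $x\cdot y$ consists of $y$ copies of $x$, so that $x\cdot\omega=x+x+\cdots$ and $x\cdot\omega^*=\cdots+x+x$. We write $y\prec x$ when $y\emb x$ and $x\nemb y$. Let $h(x)$ be the least ordinal omitted by $x$.

\begin{theorem}\label{thm:ordinals}
The set $\{\omega,\omega^*\}$ is definable in $\LL$, and an automorphism of $\LL$ exchanges its two members. The class of ordinals and the relation $h(x)=\alpha$ are definable from $\omega$.
\end{theorem}

\begin{proof}
A finite type is comparable with every type, and each infinite type lies above one of the incomparable types $\omega$ and $\omega^*$. These two are therefore the minimal types that are incomparable with something. Reversal exchanges them. The ordinals are the types omitting $\omega^*$, and on them $\emb$ is the usual order.
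\end{proof}

From now on, definitions may use the parameter $\omega$.

A nonempty order $x$ is \emph{indecomposable} if $x\emb y+z$ implies $x\emb y$ or $x\emb z$. It is \emph{left indecomposable} if it embeds in each of its nonempty initial segments, and \emph{right indecomposable} if it embeds in each of its nonempty final segments. Either property implies indecomposability. For nonempty $y$, the order $y\cdot\omega^*$ is left indecomposable and $y\cdot\omega$ is right indecomposable.

Let $\Omega$ be the class of ordinals in $\LL$ of the form $\omega^\gamma$ with $\gamma\geq1$. Every $\rho\in\Omega$ is right indecomposable, and the ordinals below it are closed under addition.

\begin{lemma}\label{lem:two}
If $x$ is left indecomposable and $\rho\in\Omega$, then every upper bound of $x$ and $\rho$ lies above $x+\rho$ or above $\rho+x$.
\end{lemma}

\begin{proof}
Take copies $X$ of $x$ and $K$ of $\rho$ in the upper bound. If $p<q$ for some $p\in X$ and $q\in K$, then the part of $X$ up to $p$ and the part of $K$ from $q$ onward contain a copy of $x+\rho$. Otherwise, since $K$ has no last point, all of $K$ precedes all of $X$.
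\end{proof}

Let us say that $w_0,w_1$ form a \emph{basis} for $x,y$ if both are upper bounds of $x$ and $y$, and every upper bound of $x$ and $y$ lies above one of them.

\begin{theorem}\label{thm:Omega}
The class $\Omega$ is definable. Specifically, a limit ordinal $\rho$ is in $\Omega$ if and only if there is a basis for $\omega^*,\rho$.
\end{theorem}

\begin{proof}
The forward direction is lemma \ref{lem:two}. Suppose that $\rho$ is a limit ordinal not in $\Omega$. By the Cantor normal form, $\rho=\alpha+\beta$ for limit ordinals $\alpha,\beta<\rho$. Consider the three upper bounds $\alpha_k+\omega^*+\beta_k$, where
$$(\alpha_0,\beta_0)=(0,\rho),\qquad(\alpha_1,\beta_1)=(\alpha,\beta),\qquad(\alpha_2,\beta_2)=(\rho,0).$$
If there were a basis, then two of these, with indices $j<k$, would lie above a single upper bound $w$. Since $\omega^*\emb w$, this order has the form $\gamma+\omega^*+\tau$ for ordinals $\gamma,\tau$. An embedding of $w$ into $\alpha_l+\omega^*+\beta_l$ sends all but finitely many points of the middle summand into the middle summand, and so coinitially into it. Hence $\gamma\leq\alpha_l$ and $\tau\leq n+\beta_l$ for some finite $n$. Using this for $l=j$ and $l=k$, we obtain $w\emb\alpha_j+\omega^*+\beta_k$. But each well-ordered subset of this order has type at most $\alpha_j+n+\beta_k$ for some finite $n$, which in all three cases is less than $\rho$. This contradicts $\rho\emb w$.
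\end{proof}

For $\rho\in\Omega$, let $s_\rho=\sum_{\xi\in\rho^*}\xi$ be the sum of all the ordinals below $\rho$, arranged in decreasing order. We shall use two properties of it:
\begin{equation}\label{eq:s}
h(s_\rho)=\rho\qquad\text{and}\qquad\omega^*\cdot\omega\nemb s_\rho.
\end{equation}
The first holds because a well-ordered subset meets only finitely many summands. For the second, every nonempty subset of $s_\rho$ has a nonempty final segment lying in one summand, whereas $\omega^*\cdot\omega$ has no nonempty well-ordered final segment.

\begin{theorem}\label{thm:omega1}
If $\kappa\neq\aleph_0$, then $\omega_1$ is definable. It is the least $\rho\in\Omega$ for which there is no least type $y$ with $h(y)=\rho$.
\end{theorem}

\begin{proof}
Let $\rho\in\Omega$ be countable, take $\alpha_0<\alpha_1<\cdots$ cofinal in it, and put $t=\cdots+\alpha_1+\alpha_0$. Then $h(t)=\rho$. Suppose also that $h(y)=\rho$, and call a convex subset $Y$ of $y$ large if $h(Y)=\rho$. Split a large set at the middle point of a copy of $\alpha_n+1+\alpha_n$. One side is large, and the other contains a copy of $\alpha_n$. Do this for $n=0,1,\dots$, always continuing inside the large side. Since $y$ omits $\rho$, only finitely many of the discarded sides lie to the left. Hence $\cdots+\alpha_{N+1}+\alpha_N\emb y$ for some $N$, and so $t\emb y$.

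Meanwhile, $h(\eta)=h(s_{\omega_1})=\omega_1$. A common lower bound $y$ of these two is countable, so it embeds in $s_\alpha$ for a countable $\alpha\in\Omega$, and $h(y)<\omega_1$.
\end{proof}

We come now to the main definability result. Each cut $x=y+z$ can be marked by inserting a long ordinal, which produces the common extension $y+\rho+z$ of $x$ and $\rho$. If all common extensions are accounted for by a basis, then every cut should behave like one of the two trivial cuts. An extra clause is needed to prevent the ordinal from absorbing a piece of $x$. Let $\Ind(x,\rho)$ assert that $x\neq0$, that $x$ omits $\rho$, and that there is a basis $w_0,w_1$ for $x,\rho$ such that
\begin{equation}\label{eq:ind}
\text{for all $y\prec x$ and $i<2$, there is $t\emb w_i$ with $y\emb t$, $\rho\emb t$ and $x\nemb t$.}
\end{equation}

\begin{theorem}\label{thm:ind}
Suppose that $\rho\in\Omega$.
\begin{enumerate}
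\item If $x$ is left indecomposable, is not well ordered, and omits $\rho$, then $\Ind(x,\rho)$.
\item If $\Ind(x,\rho)$, then $x$ is indecomposable.
\end{enumerate}
\end{theorem}

\begin{proof}
For statement (1), lemma \ref{lem:two} provides the basis $x+\rho$, $\rho+x$. Given $y\prec x$, use $t=y+\rho$ and $t=\rho+y$, respectively. These omit $x$, since $x$ is indecomposable and embeds in neither $y$ nor $\rho$.

For statement (2), we use two observations repeatedly. First, because $\rho$ is indecomposable and omitted by $x$, a suborder of $x+\rho$ containing a copy of $\rho$ has the form $t'+\rho$ with $t'\emb x$, and such a suborder of $\rho+x$ has the form $\rho+t'$. Second, if an order omitting $\rho$ embeds in $t'+\rho$ or in $\rho+t'$, then it embeds in $t'+\gamma$ or in $\gamma+t'$, respectively, for some $\gamma<\rho$.

One member of the basis lies below $x+\rho$ and so has the form $w=x'+\rho$. One lies below $\rho+x$ and has the form $w'=\rho+x''$. By (\ref{eq:ind}) with $y=0$, we have $x\nemb\rho$, and so $\rho+1\emb w'$. But $\rho+1\nemb w$, since $\rho$ does not embed in $x'+\gamma$ for $\gamma<\rho$. Thus $w$ and $w'$ are distinct and make up the whole basis.

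If $x$ is not indecomposable, then $x=y+z$ with $y,z\prec x$. The upper bound $y+\rho+z$ lies above $w$ or above $w'$.

Suppose that $x'+\rho\emb y+\rho+z$. The image of the final summand $\rho$ must meet the middle summand, since $y+z$ omits $\rho$. So $x'\emb y+\alpha$ for some $\alpha<\rho$. Since $x\emb w$, it follows that $x\emb y+\beta$ for some $\beta<\rho$. Now any $t\emb w$ above $y$ and $\rho$ has the form $t'+\rho$, with $y\emb t'+\gamma$ for some $\gamma<\rho$. Hence $x\emb t'+\gamma+\beta\emb t$, contrary to (\ref{eq:ind}).

Suppose instead that $\rho+x''\emb y+\rho+z$. The image of the initial summand $\rho$ meets $y$ and $z$ in sets of type less than $\rho$, and so it meets the middle summand cofinally. Thus $x''\emb z$, and consequently $x\emb\beta+z$ for some $\beta<\rho$. Any $t\emb w'$ above $z$ and $\rho$ has the form $\rho+t'$, with $z\emb\gamma+t'$ for some $\gamma<\rho$. Hence $x\emb\beta+\gamma+t'\emb t$, again contrary to (\ref{eq:ind}).
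\end{proof}

\section{Coding relations with antichains}

We next want to describe a whole set of types using finitely many parameters. The following lemma plays the role that Spector's exact pair theorem \cite{Spector} plays in the study of the Turing degrees, where it is used to quantify over countable ideals \cite{NS}.

\begin{exactpair}\label{lem:exact}
Let $\langle c_i\mid i<\lambda\rangle$ be a sequence of linear orders, and let
$$u=\sum_{i\in\lambda}c_i\qquad\text{and}\qquad v=\sum_{i\in\lambda^*}c_i.$$
An indecomposable order embeds in both $u$ and $v$ if and only if it embeds in some $c_i$.
\end{exactpair}

\begin{proof}
Only the forward direction needs proof. Fix embeddings of an indecomposable order $x$ into $u$ and into $v$. For $p\in x$, let $f(p)$ and $g(p)$ be the indices of the summands to which they send $p$. Thus $f$ is weakly increasing and $g$ is weakly decreasing.

We show by induction on $\alpha\leq\lambda$ that $Z_\alpha=\{p\mid f(p)<\alpha\}$ is a finite sum of orders each of which embeds in some $c_i$. If $Z_\alpha$ is nonempty, choose $q\in Z_\alpha$ with $g(q)$ least. Then
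$$Z_\alpha=Z_{f(q)}+\{p\mid f(p)=f(q)\}+\{p\in Z_\alpha\mid f(p)>f(q)\}.$$
The induction hypothesis applies to the first piece, $f$ is constant on the second, and $g$ is constant on the third. This completes the induction. Since $x=Z_\lambda$ is indecomposable, it embeds in one of its finitely many pieces.
\end{proof}

Let $A(u,v,\rho)$ be the collection of maximal elements of
$$\{\,x\mid x\emb u,\ x\emb v\text{ and }\Ind(x,\rho)\,\}.$$
This is always an antichain, and it is uniformly definable from $u,v,\rho$.

\begin{corollary}\label{cor:antichain}
Suppose that $\rho\in\Omega$ and that $C$ is a set of at most $\kappa$ pairwise incomparable left indecomposable orders in $\LL$, all omitting $\rho$ and none well ordered. Then $C=A(u,v,\rho)$ for some $u,v\in\LL$.
\end{corollary}

\begin{proof}
Enumerate $C$ and form $u$ and $v$ as in lemma \ref{lem:exact}. Every member of $C$ belongs to the displayed collection by theorem \ref{thm:ind}(1). Every member of that collection is indecomposable by theorem \ref{thm:ind}(2), and hence lies below a member of $C$.
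\end{proof}

To use the corollary we need large antichains of orders which contain no long ordinals. In the uncountable case these come from a construction of Baumgartner \cite{Baumgartner}. Let $\lambda$ be regular and uncountable. For each $\gamma<\lambda$ of cofinality $\omega$, fix a strictly increasing sequence $e_\gamma:\omega\to\gamma$ cofinal in $\gamma$. For a set $S$ of such ordinals, let $B(S)=\{e_\gamma\mid\gamma\in S\}$, ordered lexicographically. The following properties are known, but we include proofs in the exact form that we need.

\begin{lemma}\label{lem:B}
Let $S$ and $T$ be sets of ordinals below $\lambda$ of cofinality $\omega$.
\begin{enumerate}
\item $B(S)$ omits $\omega_1^*$.
\item If $S$ is unbounded in $\lambda$, then $\lambda\emb B(S)$.
\item If $S$ is stationary in $\lambda$ and disjoint from $T$, then $B(S)\nemb B(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
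For statement (1), along a decreasing $\omega_1$-sequence the first coordinate would eventually be constant, then the second, and so on. All of them would be constant from some countable stage onward, which is absurd.

For statement (2), there is a least $n$ for which $\{e_\gamma(n)\mid\gamma\in S\}$ is unbounded. The restrictions $e_\gamma\rest n$ take fewer than $\lambda$ values, so one of them is continued by unboundedly many values at $n$. This gives an increasing $\lambda$-sequence.

For statement (3), suppose that $f:B(S)\to B(T)$ is an embedding. Choose an elementary submodel $M$ of a sufficiently large $H_\chi$, containing all the objects mentioned, such that $M\cap\lambda=\gamma\in S$. Note that $e_\beta\in M$ if and only if $\beta<\gamma$. Let $x=e_\gamma$. Since $x\notin M$, also $f(x)\notin M$. Since $\gamma\notin T$, we have $f(x)=e_\beta$ for some $\beta>\gamma$. Let $n$ be least with $e_\beta(n)\geq\gamma$, and let $t=e_\beta\rest n\in M$. The set
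$$U=\{\,y\in B(S)\mid f(y)\rest n\text{ is lexicographically greater than }t\,\}$$
belongs to $M$ and is a final segment of $B(S)$ not containing $x$. Every $y\in B(S)\cap M$ above $x$ belongs to $U$. Indeed, otherwise $f(y)\rest n=t$, and then $f(y)(n)<\gamma\leq f(x)(n)$ would give $f(y)<f(x)$.

By statement (1), $U$ has a countable coinitial subset $U_0$. By elementarity we may choose it in $M$, together with an ordinal $\alpha<\gamma$ bounding all the entries of its members. Let $s$ be a finite initial segment of $x$ having an entry above $\alpha$. Since $s\in M$ and $x\notin M$, the sequence $x$ is not the greatest member of $B(S)$ extending $s$. So there are $m\geq|s|$ and $y\in B(S)$ with $y\rest m=x\rest m$ and $y(m)>x(m)$. By elementarity there is such a $y$ in $M$. Then $y\in U$, so $x<z\leq y$ for some $z\in U_0$. But then $z$ extends $s$, contrary to the choice of $\alpha$.
\end{proof}

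Let us call a collection \emph{small} if it is finite, when $\kappa=\aleph_0$; if it has size at most $\kappa$, when $\kappa$ is an uncountable cardinal; and if it is a set, when $\kappa=\infty$.

\begin{theorem}\label{thm:tags}
There is an ordinal $\delta\in\LL$ such that for every small set $I$, there are pairwise incomparable indecomposable orders $b_i\in\LL$, for $i\in I$, with $\delta\nemb b_i$ and $\omega^*\cdot\omega\emb b_i$.
\end{theorem}

\begin{proof}
Each $b_i$ will have the form $y\cdot\omega$ with $\omega^*\emb y$, which ensures that it is indecomposable and lies above $\omega^*\cdot\omega$.

Suppose first that $\kappa=\aleph_0$. Let $\delta=\omega^\omega$, and for $1\leq k\leq n$ let
$$b_k=\bigl(\omega^k+(\omega^{n+1-k})^*\bigr)\cdot\omega.$$
The largest ordinal embedding in $b_k$ is $\omega^{k+1}$. Also $(\omega^{n+1-k})^*$ embeds in $b_k$ but $(\omega^{n+2-k})^*$ does not, since a reverse well-ordered subset meets only finitely many summands. So these $n$ orders are pairwise incomparable and omit $\delta$.

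Suppose next that $\kappa$ is regular and uncountable, or is $\infty$. Let $\delta=\omega_1$, and take a regular uncountable $\lambda\leq\kappa$ with $|I|\leq\lambda$. By Solovay's splitting theorem there are disjoint stationary sets $S_i\subseteq\lambda$, for $i\in I$, consisting of ordinals of cofinality $\omega$. Let $b_i=B(S_i)^*\cdot\omega$, which omits $\omega_1$. If $b_j\emb b_i$, then $B(S_j)$ is a union of countably many pieces that embed in $B(S_i)$. One piece has a stationary set of indices, and so $i=j$ by lemma \ref{lem:B}(3).

Finally, suppose that $\kappa$ is singular. Let $\mu=\cf(\kappa)^+$ and $\delta=\mu^+$. Choose regular cardinals $\lambda_\xi$ with $\mu<\lambda_\xi<\kappa$, for $\xi<\cf(\kappa)$, having supremum $\kappa$. Choose disjoint stationary sets $T_\xi\subseteq\mu$, and for each $\xi$ disjoint stationary sets $S_{\xi,i}\subseteq\lambda_\xi$ for $i<\lambda_\xi$, all consisting of ordinals of cofinality $\omega$. The $\kappa$ many orders
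$$b_{\xi,i}=\bigl(B(S_{\xi,i})^*+B(T_\xi)\bigr)\cdot\omega$$
omit $\delta$. Suppose that $b_{\xi,i}\emb b_{\zeta,j}$. For some stationary $T\subseteq T_\xi$, the order $B(T)$ embeds in $B(S_{\zeta,j})^*$ or in $B(T_\zeta)$. The first alternative is impossible because $\omega_1\emb B(T)$, and so $\xi=\zeta$. Similarly, for some stationary $S\subseteq S_{\xi,i}$, the order $B(S)^*$ embeds in $B(T_\xi)$ or in $B(S_{\xi,j})^*$. The first alternative is impossible by cardinality, and so $i=j$.
\end{proof}

We now attach ordinals to the members of these antichains. A relation $R\subseteq\Omega\times\Omega$ is \emph{coded} if there are $\rho\in\Omega$ and $u_k,v_k\in\LL$, for $k<3$, such that with $A_k=A(u_k,v_k,\rho)$ we have, for all $\alpha,\beta\in\Omega$,
$$\alpha\mathrel R\beta\iff\exists a{\in}A_0\ \exists c{\in}A_1\ \exists d{\in}A_2\ \bigl(a\emb c\wedge a\emb d\wedge h(c)=\alpha\wedge h(d)=\beta\bigr).$$
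By quantifying over the seven parameters, we can quantify over the coded relations in the first-order language of $\LL$.

\begin{theorem}\label{thm:coding}
Every coded relation is small. Conversely, with $\delta$ as in theorem \ref{thm:tags}, every small binary relation on $\Omega\setminus\delta$ is coded.
\end{theorem}

\begin{proof}
The members of $A_1$ and $A_2$ omit $\rho$, so a coded relation involves only ordinals up to $\rho$. This shows that it is small unless $\kappa=\aleph_0$. In that case the antichains $A_1$ and $A_2$ are finite, by Laver's theorem that the countable orders are well-quasi-ordered \cite{Laver}.

For the converse, let $R=\{(\alpha_i,\beta_i)\mid i\in I\}$, with $I$ small. Take the orders $b_i$ of theorem \ref{thm:tags} and put
$$a_i=b_i\cdot\omega^*,\qquad c_i=(b_i+s_{\alpha_i})\cdot\omega^*,\qquad d_i=(b_i+s_{\beta_i})\cdot\omega^*.$$
These are left indecomposable members of $\LL$ and are not well ordered. A well-ordered subset of $c_i$ meets only finitely many summands, each in a set of type less than $\alpha_i$. So $h(c_i)=\alpha_i$, and likewise $h(d_i)=\beta_i$.

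Clearly $a_i$ embeds in $c_i$ and in $d_i$. If $a_j\emb c_i$, then $c_i$ contains a copy of $b_j$ that is bounded below, and hence lies within finitely many summands. By indecomposability, $b_j$ embeds in $b_i$ or in $s_{\alpha_i}$. The latter is ruled out by (\ref{eq:s}), so $j=i$. The same holds for $d_i$. It follows that each of the three families is an antichain.

Choose $\rho\in\Omega$ above all the $\alpha_i$ and $\beta_i$. By corollary \ref{cor:antichain}, each of the three families has the form $A(u_k,v_k,\rho)$, and together they code $R$.
\end{proof}

\section{The interpretation of set theory}

Let $\mathcal H$ be the class of sets whose transitive closure is small. Thus $\mathcal H$ is $H_\omega$ when $\kappa=\aleph_0$, it is $H_{\kappa^+}$ when $\kappa$ is an uncountable cardinal, and it is $V$ when $\kappa=\infty$.

We use the familiar representation of sets by pointed well-founded extensional relations, compared by coded maps between their transitive parts, as in the interpretation of $H_{\kappa^+}$ in modal graph theory by Hamkins and Wo\l oszyn \cite{HW}. The one complication is that the threshold $\delta$ depends on $\kappa$, so our formulas must avoid mentioning it.

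\begin{theorem}\label{thm:interpretation}
There is an interpretation of $\langle\mathcal H,\in\rangle$ in $\LL_\kappa$ whose only parameter is $\omega$ and whose formulas do not depend on $\kappa$.
\end{theorem}

\begin{proof}
A \emph{presentation} is a triple $P=(X,E,\xi)$, where $X$ is the domain of a coded relation, $E$ is a coded extensional relation on $X$ contained in the order $<$ of the ordinals, and $\xi\in X$. This is a first-order condition on the parameters. It guarantees that $E$ is well founded, so we may define the \emph{value} of $P$ as the image of $\xi$ under the Mostowski collapse. By theorem \ref{thm:coding}, the value belongs to $\mathcal H$. Say that $P$ is \emph{above} $\gamma$ if $X\cap\gamma=\emptyset$.

Write $(X,E,\xi)\to(X',E',\xi')$ if some coded relation is an isomorphism of $(X,E)$ with an $E'$-downward closed part of $(X',E')$, taking $\xi$ to $\xi'$. This is first-order expressible and implies that the values are equal. Call $P$ \emph{movable} if for every ordinal $\gamma\in\LL$ there is a presentation $P'$ above $\gamma$ with $P\to P'$. The movable presentations will be the domain of the interpretation.

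Any small transitive set can be well ordered compatibly with rank, and then copied increasingly into $\Omega$ above any prescribed ordinal of $\LL$. Above $\delta$, all such copies and all maps between them are coded. Consequently every member of $\mathcal H$ is the value of a presentation above $\delta$, and every presentation above $\delta$ is movable.

For movable $P$ and $Q$, consider diagrams of presentations
$$P\to P'\to(Y,F,\xi),\qquad Q\to Q'\to(Y,F,\zeta).$$
Such a diagram always exists. Choose $P'$ and $Q'$ above $\delta$, and let $(Y,F)$ be a copy above $\delta$ of the union of their transitive collapses. In any such diagram, the values of $P$ and $Q$ are equal if and only if $\xi=\zeta$, and the first is an element of the second if and only if $\xi\mathrel F\zeta$. So equality and membership of values are definable.
\end{proof}

\begin{corollary}\label{cor:translation}
There is a computable translation $\sigma\mapsto\sigma^\dagger$ from sentences of set theory to parameter-free sentences about $\emb$, the same for all $\kappa$, such that
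$$\langle\mathcal H,\in\rangle\models\sigma\qquad\text{if and only if}\qquad\LL_\kappa\models\sigma^\dagger.$$
\end{corollary}

\begin{proof}
Let $\sigma^\dagger$ assert that $\sigma$ holds in the interpreted structure when either member of the definable set $\{\omega,\omega^*\}$ is used as the parameter. By theorem \ref{thm:ordinals}, the two choices give isomorphic structures.
\end{proof}

\section{The countable types are no harder than arithmetic}

We now aim to show that $\LL_{\aleph_0}$ has the same theory as a computable partial order. We shall name each type by a finite object labelled with countable ordinals, in such a way that everything depends only on the relative order of the labels. The names are essentially Montalb\'an's invariants, and lemmas \ref{lem:tower} and \ref{lem:obstruction} are versions of his description of the minimal types of each rank \cite{Montalban}. Because we need a precise form of effectivity, we derive them from the following theorem \cite{Laver}; see also \cite[chapter 10]{Rosenstein}. Recall that an order is \emph{scattered} if it omits $\eta$, and that a sum is \emph{unbounded} if each summand embeds in infinitely many others.

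\begin{theorem}[Laver]
The order $\LL_{\aleph_0}$ has no infinite descending sequence and no infinite antichain. Every countable scattered order is a finite sum of indecomposable orders. Every countable scattered indecomposable order other than $1$ is equimorphic to an unbounded $\omega$-sum or $\omega^*$-sum of indecomposable orders.
\end{theorem}

The only nonscattered countable type is $\eta$, the greatest element of $\LL_{\aleph_0}$. Let $\DD$ be the set of countable scattered indecomposable types. A \emph{downset} will mean a downward closed subset of $\DD$. We give unbounded $\omega$-sums the \emph{sign} $+$ and unbounded $\omega^*$-sums the sign $-$, and we regard $1$ as having both signs. For $x\in\DD$, let
$$J(x)=\{\,y\in\DD\mid y+y\emb x\,\}.$$
This is a downset, increasing with $x$, and $J(1)=\emptyset$. If $x$ is an unbounded sum of indecomposable orders $x_n$, then $J(x)$ is the downset generated by the $x_n$, because one of two consecutive copies of $y$ lies within finitely many summands. Also $x\notin J(x)$, since $x+x\emb x$ gives $x+1+x\emb x$ and hence, by iteration, $\eta\emb x$.

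\begin{lemma}\label{lem:compare}
Suppose that $x,y\in\DD$ have signs $\eps,\eps'$, respectively. Then $x\emb y$ if and only if $x=1$, or $x\in J(y)$, or $\eps=\eps'$ and $J(x)\subseteq J(y)$.
\end{lemma}

\begin{proof}
We may assume that neither type is $1$, and by symmetry that $\eps'=+$. Write $x$ and $y$ as unbounded sums of $x_n$ and $y_n$. The conditions are sufficient, since in the last case we can embed the $x_n$ successively into summands of $y$. Conversely, an embedding of $x$ in $y$ carries any subset that is bounded above into finitely many summands. If the subset is indecomposable, it therefore belongs to $J(y)$. When $\eps=+$, this applies to every $x_n$. When $\eps=-$, it applies to $\cdots+x_2+x_1$, which is equimorphic to $x$.
\end{proof}

In particular, a type $x\neq1$ has only one sign, and $x$ is determined by its sign and $J(x)$. Define ranks of downsets and of types recursively by
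$$\rk(I)=\sup\{\rk(y)+1\mid y\in I\},\qquad\rk(x)=\rk(J(x)).$$
The rank is weakly increasing on $\DD$, and it takes countable values there because each $J(x)$ has a countable cofinal subset. The downset $\DD_\alpha=\{x\mid\rk(x)<\alpha\}$ is countable for all $\alpha<\omega_1$. This follows by induction, since a countable well-quasi-order has only countably many downward closed subsets. So each $J(x)$ is countable.

For a nonempty countable downset $I$, let $S^\eps(I)$ be the sum of sign $\eps$ in which the summands are the members of $I$, each occurring infinitely often. Let $S^\eps(\emptyset)=1$. Then $J(S^\eps(I))=I$, and every $x\in\DD$ of sign $\eps$ equals $S^\eps(J(x))$.

Let $I[\eps]$ be the downset generated by $S^\eps(I)$. By lemma \ref{lem:compare},
$$I[\eps]=I\cup\{\,x\mid x\text{ has sign $\eps$ and }J(x)\subseteq I\,\}.$$
This operation is monotone in $I$, enlarges $I$, and raises its rank by exactly one. Let $I[\eps^\beta]$ be its $\beta$th iterate, for countable $\beta$, taking unions at limits. A \emph{word} is a finite expression $w=\eps_1^{\beta_1}\cdots\eps_k^{\beta_k}$ with $1\leq\beta_i<\omega_1$, and its \emph{length} is $|w|=\beta_1+\cdots+\beta_k$. Its \emph{tower} is the downset
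$$T_w=\emptyset[\eps_1^{\beta_1}]\cdots[\eps_k^{\beta_k}],$$
which has rank $|w|$. If $\alpha=\omega^{\gamma_1}+\cdots+\omega^{\gamma_k}$ with $\gamma_1\geq\cdots\geq\gamma_k$, let $W_\alpha$ be the set of the $2^k$ words whose blocks have lengths $\omega^{\gamma_1},\dots,\omega^{\gamma_k}$, in that order.

\begin{lemma}\label{lem:tower}
Every countable downset $I$ of rank at least $\alpha$ includes $T_w$ for some $w\in W_\alpha$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, the case $\alpha=0$ being trivial. Write $\alpha=\beta+\omega^\gamma$ by separating the last term of the normal form. If $\gamma=0$, take $x\in I$ of rank at least $\beta$, with sign $\eps$. By induction $T_w\subseteq J(x)$ for some $w\in W_\beta$, and so $T_w[\eps]\subseteq I$.

Suppose that $\gamma>0$ and $0<\zeta<\omega^\gamma$. The natural sum $\xi=\zeta\oplus\zeta$ is less than $\omega^\gamma$, so by induction $I$ includes the tower of a word of length $\beta+\xi$. After splitting a block if necessary, this word has the form $vv'$ with $|v|=\beta$ and $|v'|=\xi$. By induction $T_w\subseteq T_v$ for some $w\in W_\beta$, and hence $T_{wv'}\subseteq I$. Let $\xi_+$ and $\xi_-$ be the lengths of the words formed by the positive and the negative blocks of $v'$. A well-order that is the union of two subsets has type at most the natural sum of their types \cite{Carruth}. So $\xi\leq\xi_+\oplus\xi_-$, and $\xi_\eps\geq\zeta$ for some $\eps$. Deleting the blocks of the other sign can only shrink the tower, so $T_w[\eps^\zeta]\subseteq I$.

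There are only finitely many pairs $(w,\eps)$. One of them therefore works for cofinally many $\zeta$, and for this pair $T_w[\eps^{\omega^\gamma}]\subseteq I$.
\end{proof}

A \emph{monomial} is a type $m(v,\eps)=S^\eps(T_v)$, given by a word and a sign. A finite set $G\subseteq\DD$ is a set of \emph{obstructions} for $I$ if $\DD\setminus I$ is the upward closure of $G$. For example, the empty downset has the single obstruction $1$, which is the monomial of the empty word with either sign.

\begin{lemma}\label{lem:obstruction}
Suppose that $G$ is a set of monomial obstructions for a countable downset $I$, and that $1\leq\beta<\omega_1$. A set $G_\beta$ of obstructions for $I[\eps^\beta]$ is obtained from $G$ by replacing each member $g=m(v,\eps)$ that has sign $\eps$ with the two monomials
$$g'=m(v\eps^1,-\eps)\qquad\text{and}\qquad g_\beta=m(v\eps^\beta,\eps).$$
\end{lemma}

\begin{proof}
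Consider first $\beta=1$, and note that $J(g')=J(g_1)$ is the downset generated by $g$. Every $x\in I[\eps]$ has $J(x)\subseteq I$, so $g'$ and $g_1$ lie outside $I[\eps]$. So do the members of $G$ that do not have sign $\eps$. Conversely, suppose that $x\notin I[\eps]$. If some $g\in G$ belongs to $J(x)$, then either $g$ was retained, or else $g'$ or $g_1$ embeds in $x$, according to the sign of $x$. Otherwise $J(x)\subseteq I$, and so $x$ does not have sign $\eps$. Take $g\in G$ below $x$. Since $g\notin J(x)$ and $1\in J(x)$, we have $g\neq1$, and lemma \ref{lem:compare} shows that $g$ has the same sign as $x$. So $g$ was retained.

For the successor step, apply the case just proved to $G_\beta$. This replaces $g_\beta$ with $g_{\beta+1}$ and $m(v\eps^{\beta+1},-\eps)$. The latter lies above $g'$ and can be discarded.

Finally, let $\beta$ be a limit. Each member of $G_\beta$ lies above a member of $G_\xi$ for all $1\leq\xi<\beta$, and hence lies outside $I[\eps^\beta]$. Conversely, suppose that $x\notin I[\eps^\beta]$ lies above none of the retained members of $G$ and none of the $g'$. Since $G$ is finite, there is a single $g=m(v,\eps)$ with $g_\xi\emb x$ for cofinally many $\xi<\beta$. Then $J(g_\beta)=\bigcup_{\xi}J(g_\xi)\subseteq J(x)$. Since $g'\nemb x$, the sign of $x$ is $\eps$, and so $g_\beta\emb x$.
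\end{proof}

By applying the lemma once for each block, we can write down a finite set $O(w)$ of monomial obstructions for any tower $T_w$.

Let us now define the names. A \emph{name} is, recursively, a triple $(\eps,\alpha,F)$, where $\eps$ is a sign, $\alpha<\omega_1$, and $F$ is a finite set of names. It is \emph{proper} if the members of $F$ are proper and the downset
$$I(\alpha,F)=\{\,x\in\DD_\alpha\mid\text{no type named in $F$ embeds in }x\,\}$$
has rank exactly $\alpha$. In this case it names the type $S^\eps(I(\alpha,F))$, which has rank $\alpha$. Every $x\in\DD$ has a proper name, by induction on $\alpha=\rk(x)$: let $F$ consist of names for the finitely many minimal elements of $\DD_\alpha\setminus J(x)$. A finite sequence of proper names denotes the sum of the types named, so every countable scattered type is denoted by such a sequence.

We write each ordinal $\omega^{\gamma_1}+\cdots+\omega^{\gamma_k}$ occurring in a name or a word as the weakly decreasing list of its \emph{exponents} $\gamma_1,\dots,\gamma_k$. Comparing and adding ordinals written in this way requires only comparisons between exponents.

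\begin{theorem}\label{thm:algorithm}
There is an algorithm that decides whether a name is proper, and whether the type denoted by one finite sequence of proper names embeds in that denoted by another. It uses no information about the exponents except how they compare with one another and with $0$.
\end{theorem}

\begin{proof}
We identify proper names with the types they name. For any finite set $G$ of proper names, any $x\in\DD$ and any downset $K$, we have
\begin{align}
x\in I(\beta,G)&\iff\rk(x)<\beta\text{ and no }g\in G\text{ embeds in }x,\label{eq:member}\\
K\subseteq I(\beta,G)&\iff\rk(K)\leq\beta\text{ and no }g\in G\text{ belongs to }K.\label{eq:include}
\end{align}

First, we compare proper names $x=(\eps,\alpha,F)$ and $y=(\eps',\beta,G)$. We have $x=1$ just in case $\alpha=0$. So lemma \ref{lem:compare}, with (\ref{eq:member}) and (\ref{eq:include}), reduces $x\emb y$ to the questions $g\emb x$ and $f\emb g$, for $f\in F$ and $g\in G$. These pairs of names have smaller total size, and the recursion terminates.

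Second, we decide whether $m(v,\eps)\emb y$, for all monomials at once, by recursion on the proper name $y=(\eps',\beta,G)$. The monomial has rank $|v|$. The same three facts reduce the problem to deciding, for $g\in G$, whether $g\in T_v$ and whether $g\emb m(v,\eps)$. The latter means that $g\in T_{v\eps^1}$. But $g$ belongs to a tower $T_w$ if and only if no monomial in $O(w)$ embeds in $g$, and this is decided by the recursion.

Third, suppose that the members of $F$ have been found to be proper. By lemma \ref{lem:tower}, the name $(\eps,\alpha,F)$ is proper if and only if $T_w\subseteq I(\alpha,F)$ for some $w\in W_\alpha$. By (\ref{eq:include}), this inclusion says that every $f\in F$ lies above a member of $O(w)$, which we can decide by the second step.

Finally, consider finite sums of members of $\DD$. We have $\sum_ix_i\emb\sum_jy_j$ if and only if there is a weakly increasing map $\pi$ on the indices such that $\sum_{\pi(i)=j}x_i\emb y_j$ for each $j$. Indeed, by indecomposability an embedding can be shrunk so that each $x_i$ goes into a single $y_j$. If $y$ has sign $+$ and $n\geq1$, then, as in lemma \ref{lem:compare},
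$$x_1+\cdots+x_n\emb y\iff x_1,\dots,x_{n-1}\in J(y)\text{ and }x_n\emb y.$$
The case of sign $-$ is symmetric. These conditions are decided by the first step and (\ref{eq:member}).

Throughout, the ordinals that arise are built from the given exponents and from $1=\omega^0$, and they are only added and compared.
\end{proof}

It remains to replace $\omega_1$ by a computable supply of exponents. For this we use the classical back-and-forth analysis of ordinals with finite tuples as moves; compare \cite{Karp,Ash}. Write $\alpha\sim_n\beta$ if either $\alpha=\beta$, or else $\alpha=\omega^n\cdot\alpha'+\tau$ and $\beta=\omega^n\cdot\beta'+\tau$, where $\alpha',\beta'\geq1$ and $\tau<\omega^n$. Removing $k$ points from an ordinal leaves $k+1$ intervals, possibly empty, whose order types we call the \emph{gaps}.

\begin{lemma}\label{lem:game}
If $\alpha\sim_{n+1}\beta$, then for every finite subset of $\alpha$ there is a subset of $\beta$ of the same size such that corresponding gaps are $\sim_n$-equivalent.
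\end{lemma}

\begin{proof}
We may assume that $\alpha=\omega^{n+1}\cdot\alpha'+\tau$ and $\beta=\omega^{n+1}\cdot\beta'+\tau$ with $\alpha',\beta'\geq1$. Copy exactly the chosen points in the final part $\tau$. The gap preceding each of the other chosen points is $\sim_n$-equivalent to an ordinal less than $\omega^n\cdot2$, so we can match those points with points of $\beta$ below $\omega^{n+1}$. One pair of gaps remains. They have the forms $\omega^{n+1}\cdot\alpha''+\tau'$ and $\omega^{n+1}\cdot\beta'+\tau'$ with $\alpha''\geq1$, and so they too are $\sim_n$-equivalent.
\end{proof}

\begin{theorem}\label{thm:upper}
The order $\LL_{\aleph_0}$ is elementarily equivalent to a computable partial order. Its theory is therefore many-one reducible to true first-order arithmetic.
\end{theorem}

\begin{proof}
Let $P_\nu$ consist of the finite sequences of proper names with all exponents below $\nu$, together with a symbol for $\eta$, preordered by embeddability of the types denoted. The quotient partial order of $P_{\omega_1}$ is $\LL_{\aleph_0}$. By theorem \ref{thm:algorithm}, the preorder $P_{\omega^\omega}$ has a computable presentation, and hence so does its quotient. It suffices to show that the second player wins every finite Ehrenfeucht--Fra\"iss\'e game between these two preorders.

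She maintains a finite order-preserving partial map from $\omega_1$ to $\omega^\omega$, fixing $0$, whose corresponding gaps are $\sim_n$-equivalent when $n$ rounds remain. She can begin because $\omega_1\sim_n\omega^\omega$ for every $n$. When her opponent plays a sequence of names on either side, she uses lemma \ref{lem:game} to extend the correspondence to its finitely many exponents. She then replies with the sequence obtained by substituting the corresponding exponents. She answers $\eta$ with $\eta$. By theorem \ref{thm:algorithm}, these substitutions preserve properness, and they preserve embeddability and its failure between any two of the moves. So she wins.
\end{proof}

\section{Set-theoretic consequences}

Let us assemble the results.

\begin{proof}[Proof of the main theorem]
The interpretations in statements (2) and (3) are given by theorem \ref{thm:interpretation}. For statement (1), corollary \ref{cor:translation} reduces the theory of $H_\omega$, and hence true arithmetic, to the theory of $\LL_{\aleph_0}$. Theorem \ref{thm:upper} gives the converse reduction.

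For an uncountable cardinal $\kappa$, every relation on $\kappa$ belongs to $H_{\kappa^+}$, in which $\kappa$ is definable as the largest cardinal. So corollary \ref{cor:translation} reduces the second-order theory of the set $\kappa$ to the theory of $\LL_\kappa$. Conversely, second-order logic on $\kappa$ can quantify over linear orders on subsets of $\kappa$ and over the embeddings between them.

All these reductions can be made injective by padding sentences, and Myhill's isomorphism theorem then provides the computable isomorphisms.
\end{proof}

Since the reductions in the uncountable case do not depend on $\kappa$, we also obtain a classification up to elementary equivalence.

\begin{corollary}
For infinite cardinals $\kappa$ and $\lambda$, the orders $\LL_\kappa$ and $\LL_\lambda$ are elementarily equivalent if and only if $\kappa$ and $\lambda$, as pure sets, satisfy the same second-order sentences.
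\end{corollary}

\begin{proof}
Only the case where exactly one of the cardinals is countable remains. Then both sides fail, for countability is second-order expressible, and the translation of the axiom of infinity holds in $\LL_\kappa$ exactly when $\kappa$ is uncountable.
\end{proof}

\begin{corollary}
The theory of $\LL_{\aleph_0}$ cannot be changed by forcing. In contrast, there is a sentence that holds in $\LL_{\aleph_1}$ if and only if the continuum hypothesis is true.
\end{corollary}

\begin{proof}
The reduction of theorem \ref{thm:upper} is provably correct in ZFC, and forcing preserves arithmetic truth. The continuum hypothesis holds just in case $H_{\omega_2}$ satisfies that the power set of $\omega$ exists, and we may apply corollary \ref{cor:translation} to this sentence.
\end{proof}

Because $\LL_\infty$ is a proper class, assertions about truth in it should be read as schemes. Thus for each sentence $\sigma$ of set theory, ZFC proves that $\sigma$ is equivalent to the assertion that $\sigma^\dagger$ holds in $\LL_\infty$. By Tarski's theorem, no formula of set theory without parameters defines the theory of $\LL_\infty$. The interpretation also allows us to transfer definitions.

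\begin{corollary}
Every class of uncountable cardinals that is definable in $\langle V,\in\rangle$ without parameters is definable in $\LL_\infty$ from $\omega$.
\end{corollary}

\begin{proof}
In $\LL_\infty$ we may take $\delta=\omega_1$, and this is definable by theorem \ref{thm:omega1}. For $\rho\in\Omega\setminus\omega_1$, the triple $(\Omega\cap[\omega_1,\rho],<,\rho)$ is a movable presentation, and its codes are uniformly definable from $\rho$. Its value is the ordinal $\gamma$ for which $\rho=\omega^{\omega_1+\gamma}$. Every uncountable cardinal is such a $\rho$, and we can ask in the interpreted universe whether $\omega^{\omega_1+\gamma}$ belongs to the given class.
\end{proof}

The interpreted universe contains its own copy of every linear order. We have matched certain ordinals with their copies, but we do not know how to do this for arbitrary types.

\begin{question}
Is $\LL_\infty$, with the parameter $\omega$, bi-interpretable with $\langle V,\in\rangle$? For uncountable $\kappa$, is reversal the only nontrivial automorphism of $\LL_\kappa$?
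\end{question}

\end{document}
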